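\documentclass[12pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\BZ{\mathbb Z}
\def\BC{\mathbb C}
\def\BT{\mathbb T}
\def\calT{\mathcal T}
\def\tT{\widetilde{\mathcal T}}
\def\fg{\mathfrak g}
\def\one{\mathbf 1}
\def\zf{{\boldsymbol\zeta}^{\boldsymbol f}}

\begin{document}

\title{1-loop equals torsion at the complete structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dimofte and Garoufalidis conjectured that the 1-loop invariant of a cusped
hyperbolic 3-manifold is its adjoint Reidemeister torsion. Garoufalidis--Yoon
proved this for 2-bridge knots, and Ming--Wu proved it in general by passing
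through deformed representations. We give a short proof for all manifolds with one
cusp that stays at the complete structure. It combines the evaluation map of
Ming--Wu with the integral cohomology of the torus and three elementary sums.
\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}
\label{sec.intro}

Kashaev's volume conjecture~\cite{Kas97} describes the leading order of an
asymptotic expansion whose constant term is expected to be governed by the adjoint
Reidemeister torsion of the knot complement. Dimofte and Garoufalidis~\cite{DG13}
proposed a formula for the whole expansion in terms of an ideal triangulation. In
their formula the place of the torsion is taken by the 1-loop invariant, a Jacobian
of the gluing equations divided by a monomial in the shapes. They
conjectured~\cite[Conj.1.8]{DG13} that it agrees, up to sign, with the torsion
defined by Porti~\cite{Por97}.

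The conjecture was first confirmed for several families: once-punctured torus
bundles~\cite{Yoon}, fibered manifolds~\cite{DGY23}, fundamental shadow link
complements~\cite{PW23} and 2-bridge knots~\cite{GY24}. Recently Ming and
Wu~\cite{MW26} settled it in general. The purpose of this paper is to give a
simpler proof of the following theorem of Garoufalidis and Yoon.

\begin{theorem}[\cite{GY24}]
\label{thm.main}
Let $K$ be a hyperbolic 2-bridge knot. The 1-loop invariant of every essential
ideal triangulation of $S^3\setminus K$ is, up to sign, the adjoint Reidemeister
torsion of $K$ with respect to the meridian.
\end{theorem}

The 2-bridge hypothesis will play no role, and we obtain the same conclusion for
every oriented hyperbolic 3-manifold with one cusp (Theorem~\ref{thm.main2}).

There are two earlier proofs of Theorem~\ref{thm.main}. The one in~\cite{GY24}
builds a triangulation and a flattening from a knot diagram, and matches the 1-loop
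invariant with a quantity that Ohtsuki--Takata~\cite{OT15} had shown to be the
torsion. Other triangulations are reached through the topological invariance of the
1-loop invariant. The one in~\cite{MW26} is closer to ours. Ming and Wu pass to the
complex of $(M,\partial M)$ by Milnor's duality theorem, and evaluate infinitesimal
M\"obius transformations at the ideal vertices. This gives a map to a twisted
complex of $\partial M$, whose mapping cone they analyze by Milnor's
multiplicativity theorem and Gaussian elimination. To make the boundary complex
acyclic they work away from the complete structure, with flattenings that satisfy
additional peripheral conditions, and they return to it by a density argument.

Our point is that the complete structure is the easier place to compute. There the
boundary complex is the ordinary cochain complex of a torus. It is defined over
$\BZ$, so it contributes only a sign. It is not acyclic, but only two of its
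classes matter, the constant function and the Poincar\'e dual of the meridian. Each
is handled by a telescoping sum along the meridian, and the values of the sums,
$-2$ and $1$, give the factor $1/2$ in the 1-loop invariant. As a result we need no
character variety or limiting argument, no twisted boundary complex, no peripheral
condition on the flattening, no duality theorem for torsion and no mapping cone.
Beyond the definitions of the two invariants, the proof uses the cohomology of the
torus and determinants of block triangular matrices. On the other hand, the theorem
of~\cite{MW26} is more general than ours, as it allows several cusps and deformed
representations.

Several ingredients come from earlier work. The evaluation map, and the fact that
the resulting change of basis produces the flattening monomial, are due to
Ming--Wu; Lemmas~\ref{lem.local} and~\ref{lem.flat} are the form that this step
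takes at the complete structure. They also use a bordered Jacobian, with a
different border from ours. The conversion of a flattening into Ptolemy
coordinates~\cite{GTZ15} is due to Yoon~\cite[Sec.3]{Yoon}. The description of the
linearized edge equations as a coboundary, Lemma~\ref{lem.sums}(a), goes back to
Siejakowski~\cite{Sie21}. What we add is the treatment of the parabolic cusp in
Lemmas~\ref{lem.torus} and~\ref{lem.sums}(b,c), and the reduction in
Section~\ref{sub.reduction} that it allows.

\section{Two invariants of a cusped hyperbolic 3-manifold}
\label{sec.prelim}

This section fixes our conventions for the two sides of the conjecture. Throughout,
$M$ is a compact oriented 3-manifold whose boundary $\Sigma$ is a torus and whose
interior is complete hyperbolic of finite volume, and $\mu\subset\Sigma$ is an
oriented essential simple closed curve. We let $\Gamma=\pi_1(M)$ act on the Riemann
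sphere, with coordinate $w$, through the geometric representation. We conjugate so
that $\pi_1(\Sigma)$ acts by translations and $\mu$ acts by $w\mapsto w+1$.

\subsection{The 1-loop invariant}
\label{sub.loop}

Let $\calT$ be an ideal triangulation of $M$ with tetrahedra
$\Delta_1,\dots,\Delta_N$ and edges $e_1,\dots,e_N$, and let $\tT$ be its lift to
the universal cover. The ideal vertices of $\tT$ are identified with the points of
the orbit $\Gamma\cdot\infty$. We assume that $\calT$ is \emph{essential}, that is,
every edge of $\tT$ has distinct endpoints. This is the condition for the gluing
equations to have a solution with geometric holonomy, and that solution is given by
cross-ratios, as follows.

Let $e$ be an oriented edge of a tetrahedron $\Delta$ of $\tT$. A right-handed turn
about $e$ enters $\Delta$ through a face $F$ and leaves it through a face $F'$. Let
$x$ and $x'$ be the vertices of $F$ and $F'$ that are not on $e$. Call a M\"obius
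coordinate $u$ on the sphere \emph{adapted} to $e$ if $e$ runs from $u=0$ to
$u=\infty$. The \emph{shape} of $\Delta$ at $e$ is
\begin{equation}
\label{eqn.shape}
z_e=u(x')/u(x)\,.
\end{equation}
The three pairs of opposite edges of $\Delta_j$ have shapes $z_j$,
$z_j'=1/(1-z_j)$ and $z_j''=1-1/z_j$. The words left and right always refer to the
orientation of $M$, with $\Sigma$ viewed from the cusp. The shapes need not have
positive imaginary part.

Let $g_i$ be the sum of the logarithms of the shapes around $e_i$. Put $\mu$ in
normal position with respect to the triangulation that $\calT$ induces on $\Sigma$.
Let $g_\mu$ be the sum of the logarithms of the shapes at the corners that $\mu$
cuts off on its left, minus the corresponding sum on its right. We regard $g_i$ and
$g_\mu$ as functions of $z_1,\dots,z_N$, and use only their derivatives. Since
$z_jz_j'z_j''=-1$,
\begin{equation}
\label{eqn.const}
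g_1+\dots+g_N \ \text{ is locally constant.}
\end{equation}

A \emph{flattening} consists of integers $f_j,f_j',f_j''$, placed on the edges of
$\Delta_j$ in the same way as $z_j,z_j',z_j''$, such that $f_j+f_j'+f_j''=1$ and
the sum around each $e_i$ is $2$. Write $\zeta_j,\zeta_j',\zeta_j''$ for the
derivatives of $\log z_j,\log z_j',\log z_j''$ with respect to $z_j$. We use the
symmetric form of the 1-loop invariant, as in~\cite{Sie21,GY24}.

\begin{definition}[\cite{DG13}]
The \emph{1-loop invariant} of $\calT$ is $\tau(\calT,\mu)=\pm J/(2\zf)$, where
\[
J=\det\frac{\partial(g_1,\dots,g_{N-1},g_\mu)}{\partial(z_1,\dots,z_N)}\,,
\qquad
\zf=\prod_{j=1}^N \zeta_j^{f_j}{\zeta_j'}^{f_j'}{\zeta_j''}^{f_j''}
\]
are evaluated at the shapes~\eqref{eqn.shape}.
\end{definition}

\subsection{The adjoint Reidemeister torsion}
\label{sub.torsion}

A \emph{based space} is a vector space with a preferred basis, given up to changes
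of determinant $\pm1$. A linear map between based spaces of equal dimension has a
determinant, defined up to sign. An exact sequence $0\to V'\to V\to V''\to0$ of
based spaces is \emph{compatible} if a preferred basis of $V'$, followed by a lift
of one of $V''$, is a preferred basis of $V$. We always base quotients, and kernels
of surjections, by requiring compatibility. A map between two compatible sequences
whose corresponding terms have equal dimensions is block triangular, so its middle
determinant is the product of the outer two.

Let $\fg=\mathfrak{sl}_2(\BC)$ with the adjoint action of $\Gamma$; it is
isomorphic to $\fg^*$ by the Killing form. The manifold $M$ collapses onto the
spine $X$ dual to $\calT$, which has a $k$-cell $\sigma^*$ for each $(3-k)$-simplex
$\sigma$, for $k=0,1,2$. The torsion of $M$ is therefore computed by the complex
$A_k=C_k(\widetilde X)\otimes_\Gamma\fg^*$, based by lifts of the cells and a basis
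of $\fg^*$. Let $P\in\fg^*$ be a nonzero vector fixed by $\pi_1(\Sigma)$. Pushing
$\mu$ and $\Sigma$ into $X$ gives cycles $\mu\otimes P$ and $\Sigma\otimes P$.
Porti~\cite{Por97} showed that $H_0(A_*)=0$, and that these cycles are bases of
$H_1(A_*)$ and $H_2(A_*)$ respectively.

\begin{definition}[\cite{Por97}]
The \emph{adjoint Reidemeister torsion} is
\[
\BT(M,\mu)=\pm\frac{[\partial\mathbf b_2,\ \mu\otimes P,\ \mathbf b_1]}
{[\partial\mathbf b_1]\ [\Sigma\otimes P,\ \mathbf b_2]}\,,
\]
where $\mathbf b_k$ is a tuple in $A_k$ that $\partial$ maps to a basis of
$\partial A_k$, and brackets denote determinants in the preferred bases.
\end{definition}

The scale of $P$ cancels, and so does the choice of basis of $\fg^*$ because
$\chi(X)=0$. If we choose $\mathbf b_1$ and $\mathbf b_2$ so that both brackets in
the denominator are $1$, we see that $\BT(M,\mu)$ is the determinant of
\[
\partial: A_2/\langle\Sigma\otimes P\rangle\longrightarrow
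\ker(A_1\to A_0)/\langle\mu\otimes P\rangle\,.
\]
We will use the transpose of this map. Let $A^0\xrightarrow{d}A^1\xrightarrow{d}A^2$
be the dual complex, in which the first map is injective. Let $A^1_\mu\subset A^1$
and $A^2_\Sigma\subset A^2$ be the kernels of evaluation on $\mu\otimes P$ and on
$\Sigma\otimes P$. Then
\begin{equation}
\label{eqn.tor}
\BT(M,\mu)=\pm\det\big(d: A^1_\mu/dA^0\longrightarrow A^2_\Sigma\big)\,.
\end{equation}

Concretely, we orient the cells dual to oriented faces and edges by the right-hand
rule. Then $A^0$, $A^1$ and $A^2$ consist of the $\Gamma$-equivariant $\fg$-valued
functions on the tetrahedra, oriented faces and oriented edges of $\tT$, the last
two kinds changing sign with the orientation, and
\begin{equation}
\label{eqn.d}
(d\alpha)(F)=\alpha(\Delta_+)-\alpha(\Delta_-)\,,\qquad
(d\alpha)(e)=\sum_{F\supset e}\alpha(F)\,.
\end{equation}
Here $F^*$ runs from $\Delta_-$ to $\Delta_+$, and in the sum each $F$ is oriented
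so that $\partial F$ runs along $e$. As $\Gamma$ acts freely on the cells of
$\widetilde X$, the space $A^k$ is a direct sum of copies of $\fg$, one for each
$(3-k)$-simplex of $\calT$.

\section{From the ideal triangulation to the cusp torus}
\label{sec.cusp}

In this section we compare $A^*$ with the ordinary cochain complex of $\Sigma$.

\subsection{Vector fields at the ideal vertices}
\label{sub.fields}

We identify $\fg$ with the space of vector fields
$\xi=(a_0+a_1w+a_2w^2)\,\partial_w$ on the sphere, based by the coordinates
$a_0,a_1,a_2$. The group $\mathrm{SL}_2(\BC)$ acts on it with determinant $1$, and
the map from $\xi$ to the quadratic form
\[
\hat\xi(w_1,w_2)=a_0w_2^2+a_1w_1w_2+a_2w_1^2
\]
on $\BC^2$ is equivariant. For an ideal vertex $p=\gamma\cdot\infty$ with
$\gamma\in\Gamma$, put
\[
v_p=\pm\gamma\,(1,0)^t\in\BC^2\,,\qquad r_p(\xi)=\hat\xi(v_p)\,.
\]
These are well defined because the stabilizer of $\infty$ consists of translations.
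We have $r_{\gamma p}(\gamma\xi)=r_p(\xi)$ for $\gamma\in\Gamma$, and
$r_\infty(\xi)=a_2$. We take $P=r_\infty$. Since $r_p(\xi)=0$ exactly when $\xi$
vanishes at $p$, we may also view $r_p$ as a linear coordinate on the tangent line
at $p$.

Let $e$ be an edge of $\tT$ from $p$ to $q$. Its \emph{Ptolemy coordinate}
$c_e=\pm\det(v_p,v_q)$ is nonzero and depends only on the image of $e$ in $\calT$.
With $u$ adapted to $e$, let $h_e=u\,\partial_u$, and let $\theta_e(\xi)$ be the
coefficient of $u\,\partial_u$ when $\xi$ is written in the coordinate $u$. Both
are independent of the choice of $u$, and both change sign when $e$ is reversed.
The quadratic form of $h_e$ is
\begin{equation}
\label{eqn.h}
\hat h_e(v)=\det(v,v_p)\det(v,v_q)/\det(v_p,v_q)\,,
\end{equation}
as one checks for $p=0$, $q=\infty$. The derivative of a vector field at a zero
does not depend on the coordinate, so
\begin{equation}
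\label{eqn.theta}
\theta_e(\xi)=\xi'(p)\qquad\text{if $\xi=\xi(w)\,\partial_w$ vanishes at
$p\neq\infty$.}
\end{equation}

\begin{lemma}
\label{lem.local}
(a) For a face with vertices $p,q,s$, the determinant of
$(r_p,r_q,r_s):\fg\to\BC^3$ is, up to sign, the product of the Ptolemy coordinates
of its three edges.

(b) For an edge $e$ from $p$ to $q$, the determinant of
$(r_p,\theta_e,r_q):\fg\to\BC^3$ is $\pm c_e^2$.
\end{lemma}

\begin{proof}
Part (a) is the homogeneous Vandermonde determinant. For (b), use
$\mathrm{SL}_2(\BC)$ to move $v_p$ to $(0,1)^t$ and $v_q$ to $(\pm c_e,0)^t$. The
map becomes $\xi\mapsto(a_0,a_1,c_e^2a_2)$.
\end{proof}

\subsection{The cochain complex of the cusp}
\label{sub.torus}

Consider the pairs $(\sigma,p)$, where $\sigma$ is a tetrahedron, face or edge of
$\tT$ and $p$ is a vertex of $\sigma$. Their $\Gamma$-orbits are the triangles,
sides and vertices of the triangulation of $\Sigma$, so they index the $0$-, $1$-
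and $2$-cells of the dual cell decomposition. The collapse of $M$ onto $X$ maps the
cell $(\sigma,p)$ onto $\sigma^*$, and we orient it accordingly. Let $B^*$ be the
cellular cochain complex of this decomposition, with constant coefficients $\BC$.
Its differential is given by~\eqref{eqn.d} with $p$ held fixed. The
\emph{evaluation map} (cf.~\cite{MW26})
\[
r:A^k\to B^k\,,\qquad (r\alpha)(\sigma,p)=r_p(\alpha(\sigma))
\]
therefore satisfies $rd=dr$. Define also $\theta:A^2\to\BC^N$ by
$(\theta\alpha)_i=\theta_e(\alpha(e))$, where $e$ is any oriented lift of $e_i$.
These maps are block diagonal, with one block for each simplex of $\calT$. By
Lemma~\ref{lem.local}, $r$ is injective on $A^0$, and
\begin{equation}
\label{eqn.iso}
r:A^1\to B^1\qquad\text{and}\qquad(\theta,r):A^2\to\BC^N\oplus B^2
\end{equation}
are isomorphisms.

The normal curve $\mu$ is a $1$-cycle of the dual decomposition. Let
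$B^1_\mu\subset B^1$ and $B^2_\Sigma\subset B^2$ be the kernels of evaluation on
$\mu$ and on the fundamental cycle $\Sigma$. Since $P=r_\infty$, for $\alpha$ of
degree $1$ and $2$ respectively we have
\begin{equation}
\label{eqn.pair}
\alpha(\mu\otimes P)=(r\alpha)(\mu)\,,\qquad
\alpha(\Sigma\otimes P)=(r\alpha)(\Sigma)\,.
\end{equation}

We single out two integral cocycles. The first is the constant function
$\one\in B^0$. For the second, choose a closed path homotopic to $\mu$ along the
sides of the triangulation of $\Sigma$. Its lift to the link of $\infty$ runs along
faces $E_1,\dots,E_n$ of $\tT$, where $E_k$ has vertices $x_{k-1},x_k,\infty$, is
oriented by this order, and $x_n=x_0+1$. Let $\beta_k\in B^1$ be $1$ on the cell
$(E_k,\infty)$ and $0$ on the other cells of $\Sigma$, and let
$\beta=\beta_1+\dots+\beta_n$. Each cell $(E_k,\infty)$ crosses the $k$-th side of
the path from left to right. So $\beta$ counts intersections with the path, and is
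a cocycle Poincar\'e dual to $\pm\mu$.

\begin{lemma}
\label{lem.torus}
The following sequence is exact and compatible:
\[
0\longrightarrow (B^0/\BC\one)\oplus\BC
\xrightarrow{\ (\eta,t)\mapsto d\eta+t\beta\ } B^1_\mu
\xrightarrow{\ d\ } B^2_\Sigma\longrightarrow0\,.
\]
\end{lemma}

\begin{proof}
The vector $\one$ is primitive, and evaluation on $\mu$ or on $\Sigma$ maps
integral cochains onto $\BZ$. Hence each term is based by a $\BZ$-basis of its
integral version, and it suffices to prove exactness over $\BZ$. The group
$H^0(\Sigma;\BZ)$ is generated by $\one$. As $\mu$ is primitive, the classes in
$H^1(\Sigma;\BZ)$ that vanish on $\mu$ are freely generated by $\beta$. This gives
exactness at the first two terms. An integral $2$-cochain that vanishes on $\Sigma$
is the coboundary of an integral $1$-cochain, which we can make vanish on $\mu$ by
adding an integral cocycle.
\end{proof}

\subsection{Moving the vertices of a tetrahedron}
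\label{sub.move}

Let $\eta\in B^0$. In each tetrahedron $\Delta$ of $\tT$ separately, move each
vertex $p$ with the velocity whose $r_p$-coordinate is $\eta(\Delta,p)$. We write a
dot for the resulting derivative of a function of the shapes. This defines a linear
map
\[
\dot z:B^0\to\BC^N\,,\qquad\eta\mapsto(\dot z_1,\dots,\dot z_N)\,.
\]
It vanishes on $rA^0$, because cross-ratios are M\"obius invariant. For a face $F$
of $\Delta$, let $\eta_{\Delta,F}\in\fg$ be the unique field that has the given
velocities at the three vertices of $F$.

\begin{lemma}
\label{lem.jump}
For $\Delta$, $e$, $F$ and $F'$ as in~\eqref{eqn.shape}, we have
\[
\eta_{\Delta,F'}-\eta_{\Delta,F}=(\dot z_e/z_e)\,h_e\,.
\]
\end{lemma}

\begin{proof}
Neither side changes if we subtract from the four velocities the values of one
field in $\fg$. We may thus assume that $\eta_{\Delta,F}=0$, so that only $x'$
moves. Then $\eta_{\Delta,F'}$ vanishes at both ends of $e$, and so equals
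$\lambda u\,\partial_u$ for some $\lambda\in\BC$. The logarithmic derivative of
$z_e=u(x')/u(x)$ is $\lambda$.
\end{proof}

\section{Proof of the main theorem}
\label{sec.pf}

Theorem~\ref{thm.main} is the case of the next statement in which $M$ is the
exterior of $K$ and $\mu$ is its meridian.

\begin{theorem}
\label{thm.main2}
For $M$ and $\mu$ as in Section~\ref{sec.prelim}, every essential triangulation
$\calT$ and every flattening, we have $\tau(\calT,\mu)=\pm\BT(M,\mu)$.
\end{theorem}

\subsection{The flattening monomial}
\label{sub.flat}

Let $D_1$ and $D_2$ be the determinants of the two isomorphisms~\eqref{eqn.iso},
and let $D_0$ be the determinant of $\dot z:B^0/rA^0\to\BC^N$.

\begin{lemma}
\label{lem.flat}
We have $D_0D_1/D_2=\pm1/\zf$.
\end{lemma}

\begin{proof}
The determinant $D_0$ is a product of determinants of maps $\BC^4/r\fg\to\BC$, one
for each tetrahedron. Label the vertices of a lift of $\Delta_j$ by $0,1,2,3$, and
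write $c_{ab}$, $z_{ab}$ and $f_{ab}$ for the Ptolemy coordinate, the shape and the
flattening at the edge $ab$. Take $\eta=(0,0,0,1)\in\BC^4$, and let
$\{a,b,k\}=\{0,1,2\}$. The field of the face $012$ is zero, and that of the face
$ab3$ is $h_{ab}/\hat h_{ab}(v_3)$. By Lemma~\ref{lem.jump} and~\eqref{eqn.h},
\[
\frac{\dot z_{ab}}{z_{ab}}=\pm\frac{c_{ab}}{c_{a3}\,c_{b3}}
=\pm\frac{c_{ab}\,c_{k3}}{c_{03}\,c_{13}\,c_{23}}\,.
\]
The three left-hand sides are $\zeta_j\dot z_j$, $\zeta_j'\dot z_j$ and
$\zeta_j''\dot z_j$ in some order. Raise the three equations to the powers
$f_{ab}=f_{k3}$, whose sum is $1$, and multiply:
\[
\zeta_j^{f_j}{\zeta_j'}^{f_j'}{\zeta_j''}^{f_j''}\,
\frac{\dot z_j}{c_{01}c_{02}c_{12}}
=\pm\prod_{0\le a<b\le3}c_{ab}^{\,f_{ab}-1}\,.
\]
By Lemma~\ref{lem.local}(a), $\eta/(c_{01}c_{02}c_{12})$ is a preferred basis of
$\BC^4/r\fg$. Hence the fraction on the left is the factor of $D_0$ that belongs to
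$\Delta_j$.

Let $n_i$ be the number of tetrahedra around $e_i$, counted with multiplicity. It
is also the number of faces around $e_i$. Multiplying over $j$, and using that the
flattening sums to $2$ around each edge, gives the first formula below.
Lemma~\ref{lem.local} gives the other two:
\[
\zf D_0=\pm\prod_i c_{e_i}^{\,2-n_i}\,,\qquad
D_1=\pm\prod_i c_{e_i}^{\,n_i}\,,\qquad
D_2=\pm\prod_i c_{e_i}^{\,2}\,.\qedhere
\]
\end{proof}

\subsection{Three sums}
\label{sub.sums}

The isomorphisms~\eqref{eqn.iso} turn $d:A^1\to A^2$ into the map
\[
(L,d):B^1\to\BC^N\oplus B^2\,,\qquad\text{where } L=\theta\, d\, r^{-1}\,.
\]
We now compute one sum around an edge and two sums along $\mu$.

\begin{lemma}
\label{lem.sums}
\leavevmode
\begin{itemize}
\item[(a)] For every $\eta\in B^0$, we have $L(d\eta)=-(\dot g_1,\dots,\dot g_N)$.
\item[(b)] For $\eta=\one$, we have $\dot g_\mu=-2$.
\item[(c)] The coordinates of $L(\beta)$ sum to $1$.
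\end{itemize}
\end{lemma}

\begin{proof}
(a) The cochain $\alpha=r^{-1}d\eta$ is given by
$\alpha(F)=\eta_{\Delta_+,F}-\eta_{\Delta_-,F}$. Sum over the faces around an
oriented lift $e$ of $e_i$, and group the terms by tetrahedra.
Lemma~\ref{lem.jump} gives
\[
(d\alpha)(e)=\sum_{\Delta\supset e}(\eta_{\Delta,F}-\eta_{\Delta,F'})
=-\dot g_i\,h_e\,,
\]
and $\theta_e(h_e)=1$.

(b) For $\eta=\one$, the field $\eta_F=\eta_{\Delta,F}$ depends only on $F$, and
does so equivariantly. A lift of $\mu$ to the link of $\infty$ crosses faces
$F_0,\dots,F_m$, where $F_m$ is the image of $F_0$ under $w\mapsto w+1$. Between
$F_{k-1}$ and $F_k$ it turns about an edge $e$ from some point $y_k$ to $\infty$,
and $h_e=(w-y_k)\,\partial_w$. By Lemma~\ref{lem.jump},
\[
\eta_{F_k}-\eta_{F_{k-1}}=\pm(\dot z_e/z_e)\,(w-y_k)\,\partial_w\,,
\]
with the sign $+$ if the corner is on the left and $-$ if it is on the right.
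Summing over $k$ shows that $\dot g_\mu$ is the coefficient of $w\,\partial_w$ in
$\eta_{F_m}-\eta_{F_0}$. Since $r_\infty(\eta_{F_0})=1$, we have
\[
\eta_{F_0}=(a_0+a_1w+w^2)\,\partial_w\,,\qquad
\eta_{F_m}=\big(a_0+a_1(w-1)+(w-1)^2\big)\,\partial_w
\]
for some $a_0,a_1$. So that coefficient is $-2$.

(c) The cochain $r^{-1}\beta_k$ is supported on the orbit of $E_k$, and its value
on $E_k$ is
\[
\xi=(w-x_{k-1})(w-x_k)\,\partial_w\,.
\]
By~\eqref{eqn.d}, the sum of the coordinates of $L(\beta_k)$ is the sum of
$\theta_e(\xi)$ over the three oriented edges $e$ of $\partial E_k$.
By~\eqref{eqn.theta}, the edges $\infty\to x_{k-1}$, $x_{k-1}\to x_k$ and
$x_k\to\infty$ contribute
\[
-\xi'(x_{k-1})+\xi'(x_{k-1})+\xi'(x_k)=x_k-x_{k-1}\,.
\]
Summing over $k$ gives $x_n-x_0=1$.
\end{proof}

\subsection{Reduction of the determinant}
\label{sub.reduction}

It remains to remove the integral block from~\eqref{eqn.tor}, and to expand one
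determinant of size $N+1$ in two ways.

\begin{proof}[Proof of Theorem~\ref{thm.main2}]
By~\eqref{eqn.pair} and $rd=dr$, the maps~\eqref{eqn.iso} induce isomorphisms
$A^1_\mu/dA^0\to B^1_\mu/drA^0$ and $A^2_\Sigma\to\BC^N\oplus B^2_\Sigma$, whose
determinants are again $D_1$ and $D_2$. Thus~\eqref{eqn.tor} becomes
\[
\BT(M,\mu)=\pm\frac{D_1}{D_2}\,
\det\big((L,d):B^1_\mu/drA^0\longrightarrow\BC^N\oplus B^2_\Sigma\big)\,.
\]
Let $W=(B^0/rA^0)\oplus\BC$, and write $\one$ also for $(\one,0)\in W$. Since
$dr=rd$ is injective on $A^0$, we may divide the first two terms in
Lemma~\ref{lem.torus} by $A^0$. We get a compatible sequence
\[
0\longrightarrow W/\BC\one\longrightarrow B^1_\mu/drA^0
\xrightarrow{\ d\ }B^2_\Sigma\longrightarrow0\,.
\]
The map $(L,d)$ is block triangular with respect to it. One diagonal block is the
identity of $B^2_\Sigma$. By Lemma~\ref{lem.sums}(a), the other is
\[
\ell:W/\BC\one\to\BC^N\,,\qquad
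\ell(\eta,t)=L(d\eta+t\beta)=-(\dot g_1,\dots,\dot g_N)+t\,L(\beta)\,.
\]
Therefore $\det(L,d)=\pm\det\ell$.

Now consider $\Phi=(\ell,\dot g_\mu):W\to\BC^{N+1}$. By Lemma~\ref{lem.sums}(b) it
sends $\one$ to $(0,\dots,0,-2)$, so $\det\Phi=\pm2\det\ell$. On the other hand,
add the first $N-1$ coordinates of $\Phi$ to the $N$-th. By~\eqref{eqn.const} and
Lemma~\ref{lem.sums}(c), the result is the map
\[
(\eta,t)\longmapsto(-\dot g_1,\dots,-\dot g_{N-1},\ t,\ \dot g_\mu)\,,
\]
so $\det\Phi=\pm D_0J$ by the chain rule. With Lemma~\ref{lem.flat}, we conclude
that
\[
\BT(M,\mu)=\pm\frac{D_1}{D_2}\det\ell
=\pm\frac{D_0D_1}{D_2}\cdot\frac J2
=\pm\frac{J}{2\zf}=\pm\tau(\calT,\mu)\,.\qedhere
\]
\end{proof}

\begin{remark}
We did not use that the 1-loop invariant is nonzero, or that it is independent of
the flattening and of the essential triangulation. These facts follow from
Theorem~\ref{thm.main2}.
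\end{remark}

\end{document}
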